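\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\newenvironment{proof}{\noindent\textbf{Proof:}}{\hspace{\stretch{1}}$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rV}{\mathcal{V}}
\newcommand{\rT}{\mathcal{T}}
\newcommand{\ps}[2]{\left\langle #1\,,\,#2\right\rangle}
\newcommand{\norme}[1]{\left\| #1\right\|}
\newcommand{\ol}{\overline}

\begin{document}

\title{Complex Doubly-Symmetric 3-Tensors\\ and their Diagonalization: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Attal, Deschamps and Pellegrini which
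identifies the complex doubly-symmetric 3-tensors with those that are diagonal in
some orthonormal basis. We view the tensor as a family of operators $T_x$. One of
the three symmetries says that these operators commute, so that they are all
triangular in some orthonormal basis. Another one gives $\|T_xy\|=\|T_yx\|$, and
this forces the tensor to be diagonal in that same basis. The only fact we need
from spectral theory is that a complex matrix has an eigenvalue. We also show that
one of the three symmetries is a consequence of the other two, and that neither of
these two can be removed.
\end{abstract}

\tableofcontents

\section{Introduction and Motivations}

\subsection{Generalities}

Doubly-symmetric 3-tensors come from the work of Attal and \'Emery \cite{A-E} on
normal martingales in $\RR^n$. In that real setting the tensor amounts to a
commuting family of symmetric matrices, and the spectral theorem diagonalizes it.
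Attal, Deschamps and Pellegrini \cite{ADP} introduced the complex version, with a
view to the classical noises produced by quantum baths (cf.\ \cite{ADP2}). Their
main theorem (\cite{ADP}, Theorem 3.1) says that three explicit symmetries
characterize the complex 3-tensors which have an orthonormal diagonalization, and
that these tensors correspond bijectively to orthogonal systems of vectors. It
underlies their description of obtuse random variables and of the Brownian and
Poisson directions of the continuous-time limits.

The proof in \cite{ADP} works with the complex symmetric matrices
$S_k=(S^{ij}_k)_{i,j}$. A computation with four copies of the tensor shows that the
products $\ol{S_i}\,S_j$ commute. The simultaneous Takagi factorization theorem
then takes care of two of the three indices. The last index is handled by a second
computation, which leads to a case of equality in the Cauchy--Schwarz inequality.

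\smallskip
The closest results elsewhere concern Frobenius algebras. Coecke, Pavlovi\'c and
Vicary \cite{CPV} identify the orthogonal bases of a finite-dimensional Hilbert
space with its commutative $\dagger$-Frobenius algebras. They use the unit to build
an involution, and then apply the spectral theorem for commutative $C^*$-algebras.
Algebras without unit were studied by Abramsky and Heunen \cite{A-H}. Poinsot
\cite{Poi} classified them by orthogonal systems, in any dimension, by showing that
the multiplication operators are normal and that the Jacobson radical is the
annihilator. These works assume the Frobenius law, which reads $T_xT_y^*=T_y^*T_x$
in the notation used below. This law is not one of the symmetries of \cite{ADP}, so
it has to be derived before these results can be applied. Let us also mention the
equations found by Boralevi, Draisma, Horobe\c t and Robeva \cite{BDHR} for the
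related problem of unitarily decomposable tensors, where the three indices are all
of the same kind.

\smallskip
Our aim is to prove the theorem of \cite{ADP} directly and in full generality. We
need no Takagi factorization, no spectral theorem and no structure theory of
algebras, and we never have to prove that an operator is normal. No unit is assumed.
This matters, since the tensors which govern the continuous-time limits need not
have one.

\subsection{The Example of Normal Matrices}

Our model is Schur's classical argument for a normal matrix $A$ (cf.\ \cite{H-J},
Sections 2.3 and 2.5). One first makes $A$ triangular in an orthonormal basis. The
identity $\norme{Ax}=\norme{A^*x}$ then shows that the entries on the other side of
the diagonal vanish too.

A 3-tensor $S$ can be treated in the same way. Contracting $S$ with a vector $x$
gives an operator $T_x$. These operators commute, and in a basis $(a_i)$ which makes
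them triangular one finds $T_{a_i}a_k=0$ for $i>k$. The role of normality is played
by the identity
$$
\norme{T_x\,y}=\norme{T_y\,x}\,,
$$
which gives $T_{a_i}a_k=0$ for $i<k$ as well. Triangularizing the slices of a tensor
is a known device, used for example in \cite{Fri}. What appears to be new is the
identity above and its use in place of normality.

\subsection{Structure of the Article}

Section \ref{S:tensors} contains the definitions and expresses the three symmetries
in terms of the operators $T_x$. The main theorem is proved in Section \ref{S:main},
where we also recall how it yields the obtuse random variables.

The last two sections are complements, which the proof does not use. In Section
\ref{S:removing} we show that the second symmetry can be deleted from the
definition. In Section \ref{S:examples} two examples show that the first and the
third cannot.

\section{Complex Doubly-Symmetric 3-Tensors}\label{S:tensors}

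\subsection{Definitions}

Scalar products are linear in their second variable. A \emph{3-tensor} on $\CC^n$ is
a linear map $S$ from $\CC^n$ to $\CC^n\otimes\CC^n$. Its coefficients in an
orthonormal basis $(a_i)$ are
$$
S^{ij}_k=\ps{a_i\otimes a_j}{S(a_k)}\,.
$$
The next two definitions are those of \cite{ADP}, where the dimension is written
$n=N+1$.

\begin{definition}
We call $S$ \emph{doubly-symmetric} when its coefficients in the canonical basis
satisfy, for all $i,j,k,l$,
\begin{align}
S^{ij}_k&=S^{ji}_k\,,\tag{S1}\label{S1}\\
\sum_m S^{im}_j\,S^{kl}_m&=\sum_m S^{km}_j\,S^{il}_m\,,\tag{S2}\label{S2}\\
\sum_m S^{im}_j\,\ol{S^{lm}_k}&=\sum_m S^{km}_j\,\ol{S^{lm}_i}\,.\tag{S3}\label{S3}
\end{align}
\end{definition}

\begin{definition}
We call $S$ \emph{diagonal} in the orthonormal basis $(a_m)$ when its coefficients
$S^{ij}_k$ in that basis vanish unless $i=j=k$, that is, when
\begin{equation}\label{E:diag}
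S(x)=\sum_{m=1}^n\lambda_m\,\ps{a_m}{x}\,a_m\otimes a_m
\end{equation}
for some complex numbers $\lambda_m$.
\end{definition}

An \emph{orthogonal system} is a set $\rV$, possibly empty, of non-zero and pairwise
orthogonal vectors of $\CC^n$. It defines a 3-tensor
\begin{equation}\label{E:SV}
S_\rV(x)=\sum_{v\in\rV}\frac{\ps vx}{\norme v^2}\,v\otimes v\,.
\end{equation}

\subsection{Associated Operators}

Given a 3-tensor $S$ and $x\in\CC^n$, we define the linear operator $T_x$ on $\CC^n$
by
$$
\ps{y}{T_x\,z}=\ps{x\otimes y}{S(z)}\,.
$$
It depends antilinearly on $x$.

\begin{lemma}\label{L:operators}
In any orthonormal basis, the relations \eqref{S1}, \eqref{S2}, \eqref{S3} are
respectively equivalent to the following identities, for all $w,x,y,z\in\CC^n$:
\begin{align}
\ps{y}{T_x\,z}&=\ps{x}{T_y\,z}\,,\tag{T1}\label{T1}\\
T_z\,T_x&=T_x\,T_z\,,\tag{T2}\label{T2}\\
\ps{T_w\,z}{T_x\,y}&=\ps{T_w\,x}{T_z\,y}\,.\tag{T3}\label{T3}
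\end{align}
In particular they do not depend on the choice of the orthonormal basis.
\end{lemma}
\begin{proof}
We have $S^{ij}_k=\ps{a_j}{T_{a_i}a_k}$, and therefore
$$
\sum_m S^{im}_j\,S^{kl}_m=\ps{a_l}{T_{a_k}T_{a_i}\,a_j}\,,\qquad
\sum_m S^{im}_j\,\ol{S^{lm}_k}=\ps{T_{a_l}a_k}{T_{a_i}a_j}\,.
$$
So the three relations are the three identities, written for basis vectors. They
extend to all vectors because, in each variable, the two sides are both linear or
both antilinear.
\end{proof}

\section{Diagonalization}\label{S:main}

\subsection{The Main Theorem}

We first recall the simultaneous form of Schur's triangularization, with its usual
proof.

\begin{lemma}\label{L:schur}
For every commuting family of operators on a finite-dimensional complex Hilbert
space, there is an orthonormal basis $a_1,\ldots,a_n$ such that
$\ps{a_i}{A\,a_k}=0$ for all $i>k$ and all $A$ in the family.
\end{lemma}
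\begin{proof}
Let $E$ be a minimal non-zero subspace invariant under all the adjoints $A^*$. As
these commute, an eigenspace of one of them in $E$ is again invariant under all of
them, so it is equal to $E$. Thus a unit vector $a_n\in E$ is an eigenvector of every
$A^*$. The hyperplane $a_n^\perp$ is then invariant under every $A$, and we obtain
$a_1,\ldots,a_{n-1}$ by induction on the dimension.
\end{proof}

\begin{theorem}[Attal, Deschamps, Pellegrini]\label{T:main}
For a 3-tensor $S$ on $\CC^n$, the two properties below are equivalent.

\smallskip\noindent
i) $S$ is doubly-symmetric.

\smallskip\noindent
ii) $S$ is diagonal in some orthonormal basis.

\smallskip\noindent
Furthermore, $\rV\mapsto S_\rV$ is a bijection from the orthogonal systems onto the
doubly-symmetric 3-tensors. Its inverse sends $S$ to
$\{v\in\CC^n\setminus\{0\}\,;\ S(v)=v\otimes v\}$.
\end{theorem}
\begin{proof}\

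\smallskip\noindent
i) $\Rightarrow$ ii): Taking $w=x$ and $z=y$ in \eqref{T3} gives
$\norme{T_x\,y}^2=\ps{T_x\,x}{T_y\,y}$. This scalar product is real, so it is
unchanged when $x$ and $y$ are exchanged:
\begin{equation}\label{E:norm}
\norme{T_x\,y}=\norme{T_y\,x}\,.
\end{equation}
By \eqref{T2} we may choose a basis $(a_i)$ as in Lemma \ref{L:schur} for the family
of all the $T_y$. If $i>k$, then \eqref{T1} gives
$$
\ps{y}{T_{a_i}a_k}=\ps{a_i}{T_y\,a_k}=0
$$
for every $y$, that is, $T_{a_i}a_k=0$. By \eqref{E:norm} the same is true if $i<k$.
Hence $S^{ij}_k=\ps{a_j}{T_{a_i}a_k}$ vanishes unless $i=k$. Being symmetric in
$(i,j)$, it also vanishes unless $j=k$. Thus $S$ is diagonal in the basis $(a_i)$.

\smallskip\noindent
ii) $\Rightarrow$ i): By Lemma \ref{L:operators} we may check \eqref{S1}, \eqref{S2}
and \eqref{S3} in a basis where $S$ is diagonal. There, both sides of each relation
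vanish unless all the free indices are equal, and in that case the two sides are the
same.

\smallskip\noindent
The bijection: The tensor \eqref{E:diag} is equal to $S_\rV$ for
$\rV=\{\lambda_m a_m\,;\ \lambda_m\neq0\}$. Every orthogonal system is of this form,
as one sees by normalizing it and completing it into an orthonormal basis. So the
tensors $S_\rV$ are exactly those which satisfy ii). Finally, for
$v=\sum_m c_m a_m$, the equation $S(v)=v\otimes v$ reads
$$
c_i\,c_j=0\quad(i\neq j)\,,\qquad c_m^2=\lambda_m\,c_m\,.
$$
A non-zero solution has exactly one non-zero coordinate $c_m$, and this coordinate is
$\lambda_m$. The non-zero solutions are therefore precisely the elements of $\rV$.
\end{proof}

\subsection{Back to Obtuse Random Variables}

Let us recall from \cite{ADP} how the theorem is applied. We take $n=N+1$ and we
denote the canonical basis by $e_0,\ldots,e_N$. An \emph{obtuse system} is a set of
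$N+1$ vectors of $\CC^N$ whose pairwise scalar products are all equal to $-1$. The
associated \emph{obtuse random variable} $X=(X^1,\ldots,X^N)$ takes each value $w$ of
the system with probability $1/(1+\norme w^2)$. We put $X^0=1$.

\begin{corollary}
The formula $S^{ij}_k=\EE[X^i\,X^j\,\ol{X^k}]$ is a bijection from the obtuse systems
of $\CC^N$ onto the doubly-symmetric 3-tensors on $\CC^{N+1}$ such that
$S^{i0}_k=\delta_{ik}$ for all $i,k$.
\end{corollary}
\begin{proof}
A doubly-symmetric tensor is $S_\rV$ for a unique $\rV$, and then
$$
S^{ij}_k=\sum_{v\in\rV}\frac{v^i\,v^j\,\ol{v^k}}{\norme v^2}\,.
$$
The matrix $(S^{i0}_k)_{i,k}$ is thus $\sum_{v\in\rV}v^0P_v$, where $P_v$ is the
orthogonal projector onto $\CC v$. It is the identity if and only if $\rV$ has $N+1$
elements, all of the form $v=(1,w)$. Orthogonality of such vectors means that the
$w$'s form an obtuse system. The weights $1/\norme v^2=1/(1+\norme w^2)$ add up to
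$S^{00}_0=1$, and the sum above is the announced expectation.
\end{proof}

\section{Removing the Second Symmetry}\label{S:removing}

The operators $T_x$ also show that the definition of a doubly-symmetric tensor is
redundant. An analogous remark is made in \cite{A-H}, where associativity is deduced
from the Frobenius law when $S$ is an isometry. We assume neither of these two
properties. The idea of proving that the multiplication operators are stable under
adjoints is that of \cite{CPV}. As there is no unit, we first split off the
annihilator, which also appears as a direct summand in \cite{Poi}.

\begin{proposition}\label{P:redundant}
The relations \eqref{S1} and \eqref{S3} imply \eqref{S2}.
\end{proposition}
\begin{proof}
First step: the vector space $\rT=\{T_u\,;\ u\in\CC^n\}$ is stable under adjoints.
Indeed, \eqref{T3} followed by \eqref{T1} gives
$$
\ps{z}{T_w^*\,T_x\,y}=\ps{T_w\,x}{T_z\,y}=\ps{z}{T_{T_wx}\,y}\,,
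$$
that is, $T_{T_wx}=T_w^*\,T_x$. If $u$ is orthogonal to all the vectors $T_w\,x$, then
$\ps{w}{T_u\,x}=\ps{u}{T_w\,x}=0$ for all $w,x$, and so $T_u=0$. Hence $\rT$ is
spanned by the operators $T_{T_wx}=T_w^*\,T_x$, and this spanning family is stable
under adjoints.

\smallskip
Second step: the identities \eqref{T1} and \eqref{T3} can be written
$$
T_y^*\,z=T_z^*\,y\,,\qquad T_x^*\,A\,z=T_z^*\,A\,x\quad\mbox{for all }A\in\rT\,.
$$
By the first step we may take $A=T_y^*$. The vector $T_x^*\,T_y^*\,z$ is then
symmetric in $(y,z)$ by the first identity, and in $(x,z)$ by the second. It is
therefore symmetric in $(x,y)$. The operators $T_x^*$ commute, which gives \eqref{T2}.
\end{proof}

Together with Theorem \ref{T:main}, this gives the following sharper statement.

\begin{theorem}\label{T:sharp}
A 3-tensor on $\CC^n$ is diagonal in some orthonormal basis exactly when it satisfies
\eqref{S1} and \eqref{S3}.
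\end{theorem}

\section{Examples}\label{S:examples}

We end with two tensors on $\CC^2$ which show that both hypotheses of Theorem
\ref{T:sharp} are needed, even in the presence of \eqref{S2}.

\smallskip
The first one plays the part of a Jordan block. Put $S(e_1)=0$ and
$S(e_2)=e_1\otimes e_1$. The relation \eqref{S1} is clear. We have $T_{e_2}=0$, so all
the $T_x$ are multiples of $T_{e_1}$ and \eqref{S2} holds. These operators are already
triangular in the canonical basis. But $T_{e_1}e_2=e_1$ whereas $T_{e_2}e_1=0$. The
identity \eqref{E:norm} fails, and $S$ is diagonal in no orthonormal basis.

\smallskip
For the second one, put $S(e_1)=e_1\otimes e_2$ and $S(e_2)=0$. The only non-zero
coefficient is $S^{12}_1=1$. The sums in \eqref{S2} all vanish, and those in
\eqref{S3} vanish unless $i=j=k=l=1$. Both relations hold, but \eqref{S1} does not,
and again $S$ is diagonal in no orthonormal basis.

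\end{document}
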